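# Almost sure global well-posedness below $L^2$ for the cubic harmonic oscillator: the sharp range for a finite energy remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the defocusing cubic Schrödinger equation with harmonic potential on $\mathbb R^d$, $2\le d\le4$, with a random Hermite series as initial condition. Poiret, Robert and Thomann constructed global solutions of the form "free wave plus an $\mathcal H^1$ function" for data in $\mathcal H^s$, with $s>0$ if $d=2$ and $s>1/6$ if $d=3$. For the same measures we reach $s>-1/2$ if $d=3$ and $s>-1$ if $d=4$. When the coefficients are equidistributed on dyadic blocks we reach $s>-(d-1)/3$, and we show that this threshold is optimal for solutions of this form. In particular, for the Gaussian measure with covariance $H^{-\alpha}$, $\alpha>d/2$, such solutions exist if and only if $\alpha>(2d+1)/3$.

We also deduce almost sure scattering for the cubic equation without potential, for large data of infinite mass.

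## 1. Introduction and results

### 1.1. Introduction

Since the works of Bourgain [Bo] and Burq–Tzvetkov [BT1], random data have been used to solve dispersive equations at regularities where the deterministic theory breaks down. This paper deals with
$$
i\partial_tu-Hu=|u|^2u,\qquad H=-\Delta+|x|^2,\qquad (t,x)\in\mathbb R\times\mathbb R^d,\quad 2\le d\le 4. \tag{1.1}
$$
For the harmonic oscillator, Gibbs measures give global solutions in dimension one (Burq–Thomann–Tzvetkov [BTT]) and for radial data in dimension two (Deng [De]). Without symmetry, the best almost sure global results for random Hermite series known to us are those of Poiret–Robert–Thomann [PRT]. We use their framework.

Let $(\varphi_n)$ be an orthonormal basis of $L^2(\mathbb R^d)$ with $H\varphi_n=\lambda_n\varphi_n$. Put
$$
\|h\|_{\mathcal H^s}=\|H^{s/2}h\|_{L^2},\qquad \mathcal E(h)=\tfrac12\|h\|_{\mathcal H^1}^2+\tfrac14\|h\|_{L^4}^4 .
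$$
Let $(g_n)$ be i.i.d. random variables with independent real and imaginary parts (the latter may vanish). We assume that each part $g$ satisfies $\mathbb E\,e^{\tau g}\le e^{c\tau^2}$ for all $\tau\in\mathbb R$. To $\gamma=\sum c_n\varphi_n$ we associate
$$
\gamma^\omega=\sum_n g_n(\omega)c_n\varphi_n,\qquad f(t)=e^{-itH}\gamma^\omega .
$$

As in [PRT], $\mathcal A_s$ is the set of $\gamma\in\mathcal H^s$ for which there is $C$ such that
$$
\max_{n\in\mathcal I}|c_n|^2\le \frac C{\#\mathcal I}\sum_{n\in\mathcal I}|c_n|^2 \tag{1.2}
$$
whenever $\mathcal I$ is the index set of an eigenspace. In [PRT, Remark 2.4], (1.2) is instead imposed on the blocks $\mathcal I=\{2^j\le\lambda_n<2^{j+1}\}$. We denote that class by $\mathcal D_s$. Neither class contains the other.

A dyadic block has about $2^{jd}$ elements, so every $\gamma\in\mathcal D_s$ satisfies
$$
|c_n|\le C\lambda_n^{-\alpha/2} \tag{1.3}
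$$
with $\alpha=s+d$. The model case is $c_n=\lambda_n^{-\alpha/2}$, which lies in $\mathcal A_s\cap\mathcal D_s$ exactly when $s<\alpha-d$. For complex Gaussian $g_n$ it gives the Gaussian measure with covariance $H^{-\alpha}$.

### 1.2. Main results

Theorems 1.5 and 1.6 of [PRT] give, for $\gamma\in\mathcal A_s$, almost surely a global solution with $u-f\in C(\mathbb R;\mathcal H^1)$. They require $s>1/6$ if $d=3$ and $s>0$ if $d=2$. In dimension two, Dodson's theorem [Do] and the lens transform also give global solutions for all data in $L^2$. None of these results allows infinite mass.

#### 1.2.1. Global existence results

**Theorem 1.1.** *Let $2\le d\le4$ and assume (1.3) with $\alpha>(2d+1)/3$. This includes every $\gamma\in\mathcal D_s$ with $s>-(d-1)/3$. There is an event $\Omega_0$ of probability one with the following properties.*

1. *For all $\omega\in\Omega_0$, $t_0\in\mathbb R$ and $w_0\in\mathcal H^1$, equation (1.1) has a unique solution $u=f+w$ with $w\in C(\mathbb R;\mathcal H^1)$ and $w(t_0)=w_0$.*
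2. *These solutions define a global flow on the set $\{f(t_0)+w_0:\omega\in\Omega_0,\ t_0\in\mathbb R,\ w_0\in\mathcal H^1\}$.*
3. *The solution with $u(0)=\gamma^\omega$ satisfies $\mathcal E(w(t))\le C(M+|t|)^C$. Here $M\geq 1$ is a random variable with $\mathbb P(M>K)\le Ce^{-cK^\delta}$ for some $\delta>0$.*

The thresholds are thus $s>-1/3$ for $d=2$ and $s>-2/3$ for $d=3$. For the class $\mathcal A_s$, a simpler argument gives the next result.

**Theorem 1.2.** *The conclusions of Theorem 1.1 hold for every $\gamma\in\mathcal A_s$ if $d=3$ and $s>-1/2$, or if $d=4$ and $s>-1$.*

#### 1.2.2. Optimality

**Theorem 1.3.** *Let $2\le d\le 4$ and $c_n=\lambda_n^{-\alpha/2}$ with $d/2<\alpha\le(2d+1)/3$. Assume that $g_n$ is symmetric and not almost surely zero. Then, almost surely, there is no $T>0$ for which (1.1) has a solution with $u-f\in L^\infty(0,T;\mathcal H^1)$.*

The condition $\alpha>d/2$ ensures that $f$ is a bounded function. Theorem 1.3 shows that the range of $\alpha$ in Theorem 1.1 is exact. It also shows that the threshold $-(d-1)/3$ cannot be lowered in $\mathcal D_s$ or, when $d=4$, in $\mathcal A_s$.

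#### 1.2.3. Scattering results for NLS

Consider the equation without potential
$$
i\partial_\tau U+\Delta U=|U|^2U,\qquad U(0)=\gamma^\omega. \tag{1.4}
$$

**Corollary 1.4.** *Assume either that $d=2$ and (1.3) holds with $\alpha>5/3$, or that $d=3$ and $\gamma\in\mathcal A_s$ with $s>-1/2$. Almost surely, (1.4) has a unique solution with $U-e^{i\tau\Delta}\gamma^\omega\in C(\mathbb R;\mathcal H^1)$. Moreover, $e^{-i\tau\Delta}U(\tau)-\gamma^\omega$ converges in $\mathcal H^1$ as $\tau\to\pm\infty$.*

For Hermite randomisations, [PRT, Theorem 1.3] and [BPT] prove scattering with positive probability, for $s\ge0$ and $s>0$ respectively. Almost sure scattering for other randomisations was obtained in [Ca, SSW1] for randomised radial data, and in [SSW2] for the energy-critical equation. The last paper allows any $s$, by choosing the randomisation so that two derivatives of the free wave are controlled in $L^2_tL^\infty_x$.

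#### 1.2.4. The method and its limits

The part of $f$ at frequency $\Lambda$ has size about $\Lambda^{-\sigma}$, where $\sigma=\alpha-d/2$, or $\sigma=s+d/2$ in $\mathcal A_s$. If $\sigma>1$, then $\nabla f$ is bounded, and a Gronwall argument in the spirit of Burq–Tzvetkov [BT2] applies to the modified energy of Oh–Okamoto–Pocovnicu [OOP]. This proves Theorem 1.2.

Theorem 1.1 goes down to $\sigma>(d+2)/6$, where that argument fails if $d\le3$. We replace each block of $f$ by a nearby wave that nearly solves a linear equation with potential about $2|u|^2$. This wave is also made negligible on the cells where $w$ is large.

Adapted linear evolutions appear in the local theory of Bringmann [Br] and Deng–Nahmod–Yue [DNY], where the potential is independent of the wave. Here $w$ depends on all of $f$. We therefore approximate all functions of a given energy by a finite family, using Haar thresholding as in nonlinear approximation [DV]. We then treat the whole family at once with Talagrand's inequality [Ta]. Pairing a net with concentration is classical, but we have not seen it used in this way for energy estimates.

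Two questions remain open.

- We do not prove global well-posedness in the whole range $\alpha>d/2$. By Theorem 1.3, this would require a different description of the solution.
- For $d=2,3$, we do not know whether the threshold $-(d-1)/3$ is reached for every $\gamma\in\mathcal A_s$.

### 1.3. Notations and plan of the paper

The letters $\Lambda,K,L,N,E$ denote dyadic integers. Implicit constants do not depend on them. We set $I=[0,2\pi]$ and note that $f$ is $2\pi$-periodic in time. We write $\|\cdot\|_r$ for the norm of $L^r(\mathbb R^d)$, $\|\cdot\|_{L^r}$ for that of $L^r(I\times\mathbb R^d)$, and $\langle h,k\rangle=\int h\bar k$.

Let $G(z)=|z|^2z$, so that $DG(z)h=2|z|^2h+z^2\bar h$. The letter $J$ denotes any of the operators $\partial_j$, $ix_j$. Then
$$
\langle Hh,k\rangle=\sum_J\langle Jh,Jk\rangle,\qquad JG(h)=DG(h)Jh .
$$
We put $D_\Lambda=\{n:\Lambda^2\le\lambda_n<4\Lambda^2\}$ and denote by $f_\Lambda$ the corresponding part of $f$. Finally, $\mathcal V_\Lambda$ is the span of the $\varphi_n$ with $\Lambda^2/4\le\lambda_n\le16\Lambda^2$.

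Section 2 collects linear estimates. Section 3 constructs the corrected waves and Section 4 proves the energy estimate. Theorems 1.1 and 1.2 and Corollary 1.4 are proved in Section 5, and Theorem 1.3 in Section 6.

## 2. Estimates on spectral blocks

### 2.1. Deterministic estimates

For $\psi\in C_0^\infty(0,\infty)$, the kernel of $\psi(H/\Lambda^2)$ satisfies, for all $\ell$ and $k$,
$$
|\partial_x^\ell\psi(H/\Lambda^2)(x,y)|\lesssim\Lambda^{d+|\ell|}(1+\Lambda|x-y|)^{-k}\langle x/\Lambda\rangle^{-k}; \tag{2.1}
$$
see Petrushev–Xu [PX, Corollary 2.3]. In particular these operators are uniformly bounded on $L^r$, $1\le r\le\infty$. For $h\in\mathcal V_\Lambda$, $j\in\mathbb Z$ and any function $D$, it follows that
$$
|\partial^\ell H^jh(x)|\lesssim\Lambda^{|\ell|+2j}\langle x/\Lambda\rangle^{-k}\|h\|_\infty, \tag{2.2}
$$
$$
\|D\,\partial^\ell h\|_{\mathcal H^1}\lesssim\Lambda^{|\ell|}\big(\Lambda\|D\|_2+\|\nabla D\|_2\big)\|h\|_\infty. \tag{2.3}
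$$

Fix $\psi_0\in C_0^\infty(1/2,8)$ equal to $1$ on $[1,4]$, and $\psi\in C_0^\infty(1/4,16)$ equal to $1$ on $[1/2,8]$, both with values in $[0,1]$. Put $S_0=\psi_0(H/\Lambda^2)$ and $S=\psi(H/\Lambda^2)$. Then $S_0S=S_0$, $S_0f_\Lambda=f_\Lambda$, and $\sup_x\|S(x,\cdot)\|_2^2\lesssim\Lambda^d$.

For $X=L^2$ or $X=L^2+L^{4/3}$ we have
$$
\|J[S_0,D]h\|_X\lesssim\|\nabla D\|_X\|h\|_\infty. \tag{2.4}
$$
Indeed, the left-hand function equals $\int J_xS_0(x,y)(D(y)-D(x))h(y)\,dy$, minus $(\partial_jD)S_0h$ when $J=\partial_j$. Now use (2.1) and $\|D(\cdot+z)-D\|_X\le|z|\,\|\nabla D\|_X$.

The smoothing effect [BPT, Theorem 1.5] states that $\|\langle x\rangle^{-1/2+\varepsilon}H^{1/4-\varepsilon}e^{itH}h\|_{L^2}\lesssim\|h\|_2$ for $0<\varepsilon<1/2$. By duality, for every $\varepsilon>0$,
$$
\sup_{t\in I}\Big\|\int_0^te^{-i(t-t')H}SF(t')\,dt'\Big\|_2\lesssim\Lambda^{-1/2+\varepsilon}\|\langle x\rangle^{1/2}F\|_{L^2}. \tag{2.5}
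$$

We also use the local in time Strichartz estimates for $e^{-itH}$, for $2/q+d/r=d/2$, $q\ge2$, $r<\infty$ (see [KT, Ja]). Since $(\partial_j\pm x_j)H=(H\pm2)(\partial_j\pm x_j)$, they apply equally to the family $(Jh)_J$. In particular, the Duhamel integral of $F$ belongs to $C_t\mathcal H^1$ as soon as each $JF$ lies in a sum of dual Strichartz spaces.

### 2.2. Stochastic estimates

**Lemma 2.1.** *Fix $C_0$ and $0<\varepsilon<1$. Let $h_n:I\to\mathcal V_\Lambda$, $n\in D_\Lambda$, be deterministic Lipschitz maps with $\|h_n\|_2+\|\partial_th_n\|_2\le C_0\Lambda^{C_0}$. Put $h=\sum g_nh_n$ and let $A\ge\Lambda^{-C_0}$. Each of the following holds outside an event of probability $Ce^{-c\Lambda^{2\varepsilon}}$.*

1. *If $\sum|h_n(t,x)|^2\le A^2$ for all $t,x$, then $\|h\|_{L^\infty}\le\Lambda^\varepsilon A$.*
2. *If $\sum\|h_n(t)\|_2^2\le A^2$ for all $t$, then $\sup_t\|h(t)\|_2\le\Lambda^\varepsilon A$.*

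*Proof.* By the Khinchin inequality [PRT, Lemma 2.3] and Minkowski's inequality, $|h(t,x)|/A$, respectively $\|h(t)\|_2/A$, has Gaussian tails at each point. We may assume $\max_{D_\Lambda}|g_n|\le\Lambda^\varepsilon$. Then $h$ is $\Lambda^C$-Lipschitz, and by (2.2) it satisfies $|h|\le A$ for $|x|\ge\Lambda^2$ and $\Lambda$ large. A union bound over a grid of polynomial size concludes the proof. ∎

Put $\sigma=\alpha-d/2$ under (1.3), and $\sigma=s+d/2$ if $\gamma\in\mathcal A_s$. In both cases $\sum_{D_\Lambda}|c_n\varphi_n(x)|^2\lesssim\Lambda^{-2\sigma}$. In the first case this follows from (2.1). In the second it follows from (1.2), since the eigenspace of $\lambda$ has dimension about $\lambda^{d-1}$ and $\sum_{\lambda_n=\lambda}|\varphi_n(x)|^2\lesssim\lambda^{d/2-1}$ [Th, p. 70]. Hence
$$
\mathbb P\big(\|f_\Lambda\|_{L^\infty}>\Lambda^{-\sigma+2\varepsilon}\big)\le Ce^{-c\Lambda^{2\varepsilon}}. \tag{2.6}
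$$

## 3. Correction of the free wave

In this section $d\in\{2,3\}$ and (1.3) holds with $\alpha>(2d+1)/3$. Set $\beta=(d+2)/6$. Then
$$
\tfrac23\le\beta<1,\qquad\beta>\tfrac d4,\qquad\tfrac d2-\beta=2\beta-1 .
$$
Fix $0<\delta<1/10$ with $\alpha-d/2\ge\beta+5\delta$. Given $\Lambda\ge N$ and $E\ge1$, put
$$
a=\Lambda^{2/3},\qquad\eta=\Lambda^{\beta-1}E^{1/2},\qquad m=\Lambda^{d-2+2\beta}E,\qquad f_<=\sum_{N\le K<\Lambda}f_K .
$$
We have
$$
a\Lambda^{-1}E^{1/2}\le\eta,\qquad\Lambda^{d-2/3}E\le m,\qquad\max_{D_\Lambda}|c_n|\lesssim\Lambda^{-d/2-\beta-5\delta}. \tag{3.1}
$$
Suppose that
$$
\|f_K\|_{L^\infty}\le K^{-\beta-\delta} \tag{3.2}
$$
for $N\le K<\Lambda$. Then (2.2) gives, uniformly in time,
$$
\begin{gathered}
\|f_<\|_\infty+\|f_<\|_4\lesssim N^{-\delta},\qquad \|f_<\|_2+\int\langle x\rangle|f_<|^4\lesssim\Lambda^{2\beta-1},\\
\Lambda\|\nabla f_<\|_\infty+\|\partial_tf_<\|_\infty\lesssim\Lambda^{2-\beta}.
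\end{gathered} \tag{3.3}
$$

Let $\chi$ be smooth with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$. Split $G=G_\Lambda^\flat+G_\Lambda^\sharp$, where $G^\flat_\Lambda(z)=\chi(|z|^2/a^2)G(z)$. Write
$$
DG_\Lambda^\flat(z)h=W(z)h+B(z)\bar h .
$$
The function $W$ is real, and $\Psi\in\{W,B\}$ satisfies
$$
|\Psi(z)|\lesssim\min(|z|,a)^2,\qquad|\Psi(z)-\Psi(z')|\lesssim\min(|z|+|z'|,a)\,|z-z'|. \tag{3.4}
$$
Finally, let $\mathcal Y(E)$ be the set of $w:I\to\mathcal H^1$ such that, for all $t,t'$,
$$
\|w(t)\|_{\mathcal H^1}^2+\|w(t)\|_4^4\le E,\qquad\|w(t)-w(t')\|_2^2\le E|t-t'|.
$$

**Proposition 3.1.** *For large $N$ there is an event $\Sigma_N$, with $\mathbb P(\Sigma_N^c)\le Ce^{-cN^{2\delta}}$, on which (3.2) holds for all $K\ge N$ and the following is true. For all $\Lambda\ge N$, $E\ge1$ and $w\in\mathcal Y(E)$, there is a Lipschitz map $Z:I\to\mathcal V_\Lambda$ such that, with $F=(i\partial_t-H)Z$:*

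(a) $\|Z\|_{L^\infty}+a^{-2}\|F\|_{L^\infty}\lesssim\Lambda^{-\beta-\delta}$ *and* $\|F\|_{L^4}\lesssim\Lambda^{-\delta}E^{1/4}$;

(b) $\sup_t\|Z-f_\Lambda\|_2\le\Lambda^{-1-\delta}E^{1/2}$;

(c) $\|F-W(w+f_<)Z\|_{L^2(I;\mathcal H^1)}\lesssim\Lambda^{-\delta/2}E^{1/2}$;

(d) $\iint_{|w|>a/2}|w|^3|\partial_tZ|\,dx\,dt\lesssim\Lambda^{-\delta}E$.

The point is that $\Sigma_N$ does not depend on $w$. The proof rests on a counting lemma (Lemma 3.3) and a Hilbert–Schmidt estimate (Lemma 3.4). In Sections 3.1 and 3.2 we assume (3.3).

### 3.1. Approximation by a finite family

**Lemma 3.2.** *Let $p=w+f_<$ and $\Psi\in\{W,B\}$. If $\|w(t)\|_{\mathcal H^1}^2\lesssim E$, then $\|\nabla\Psi(p(t))\|_2\lesssim\Lambda\eta$. If $w\in\mathcal Y(E)$ and $|t-t'|\le\Lambda^{-2}$, then $\|\Psi(p(t))-\Psi(p(t'))\|_2\lesssim\eta$.*

*Proof.* By (3.3) and (3.4),
$$
\|\nabla\Psi(p)\|_2\lesssim a\|\nabla w\|_2+\|p\|_2\|\nabla f_<\|_\infty\lesssim aE^{1/2}+(E^{1/2}+\Lambda^{2\beta-1})\Lambda^{1-\beta}\lesssim\Lambda\eta .
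$$
For the second bound, vary $w$ first and then $f_<$. This gives $a\Lambda^{-1}E^{1/2}+(E^{1/2}+\Lambda^{2\beta-1})\Lambda^{-\beta}\lesssim\eta$. ∎

A *cell of scale $K$* is the product of an interval $2\pi K^{-2}[j,j+1)\subset I$ and a dyadic cube of side $1/K$. Let $P_K$ be the operator that averages over each such cell, and let $R=I\times[-\Lambda^2,\Lambda^2)^d$.

**Lemma 3.3.** *There is a deterministic family $\mathcal T=\mathcal T(\Lambda,E)$ of pairs $(b,\mathcal O)$, with $\log\#\mathcal T\lesssim m\log^2\Lambda$, having the following properties. The set $\mathcal O\subset R$ is a union of $O(m)$ cells of scale $\Lambda$. The function $b$ is constant on each cell of scale $\Lambda$, and*
$$
\|b\|_{L^4}\lesssim E^{1/4},\qquad\|\langle x\rangle b\|_{L^2}\lesssim E^{1/2}\log\Lambda. \tag{3.5}
$$
*For each $w\in\mathcal Y(E)$ there is $(b,\mathcal O)\in\mathcal T$ such that, with $V=W(b+P_\Lambda f_<)$,*
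$$
\|V-W(w+f_<)\|_{L^2}\lesssim\eta\log\Lambda, \tag{3.6}
$$
$$
\iint_{R\setminus\mathcal O}|w|^3\,\mathbf 1_{|w|>a/2}\lesssim a\Lambda^{-2}E. \tag{3.7}
$$

*Proof.* We associate a pair to each $w\in\mathcal Y(E)$ and let $\mathcal T$ be the set of pairs so obtained. Poincaré's inequality and the Hölder bound in time give
$$
\|w-P_Kw\|_{L^2}\lesssim K^{-1}E^{1/2}. \tag{3.8}
$$

• *The function $b$.* Write $b_0=\mathbf 1_RP_\Lambda w=\sum_{K\le\Lambda}d_K$, where $d_1=\mathbf 1_RP_1w$ and $d_K=\mathbf 1_R(P_K-P_{K/2})w$ for $K\ge2$. Then $\|d_K\|_{L^2}\lesssim K^{-1}E^{1/2}$.

Round the real and imaginary parts of $d_K$ towards zero to multiples of $\tau_K=\Lambda^{-2/3}K$. Call the result $d_K'$ and set $b=\sum d_K'$. We have $|d_K'|\le|d_K|$ and $|d_K-d_K'|\le\min(|d_K|,2\tau_K)$. Therefore
$$
\|d_K-d_K'\|_{L^4}^4\lesssim\tau_K^2K^{-2}E=\Lambda^{-4/3}E,\qquad\|b-b_0\|_{L^4}\lesssim\Lambda^{-1/3}E^{1/4}\log\Lambda .
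$$
Together with $\|\langle x\rangle d_K\|_{L^2}\lesssim E^{1/2}$, this proves (3.5).

The values of $d_K'/\tau_K$ on the cells of scale $K$ form a vector of Gaussian integers. Its squared $\ell^2$ norm is at most
$$
CK^{d+2}\tau_K^{-2}K^{-2}E=CK^{d-2}\Lambda^{4/3}E\lesssim m .
$$
Its $\ell^1$ norm is then also $O(m)$, and it has at most $\Lambda^C$ entries. There are at most $e^{Cm\log\Lambda}$ such vectors, hence at most $e^{Cm\log^2\Lambda}$ functions $b$.

To prove (3.6), change the argument of $W$ in three steps and use (3.4) each time.

- Replacing $w$ by $b_0$ costs $a\|w-b_0\|_{L^2}\lesssim a\Lambda^{-1}E^{1/2}$.
- Since $\|f_<-P_\Lambda f_<\|_{L^\infty}\lesssim\Lambda^{-\beta}$, replacing $f_<$ by $P_\Lambda f_<$ costs $(E^{1/2}+\Lambda^{2\beta-1})\Lambda^{-\beta}$.
- Replacing $b_0$ by $b$ costs $E^{1/4}\|b-b_0\|_{L^4}$.

Each cost is $O(\eta\log\Lambda)$.

• *The set $\mathcal O$.* For $K\ge\Lambda$ put $a_K=a(K/\Lambda)^{3/2}$. Call a cell of scale $K$ *heavy* if $|P_Kw|>a_K/4$ on it. Let $\mathcal O$ be the union of the cells of scale $\Lambda$ in $R$ that contain a heavy cell. By the $L^4$ bound, the number of heavy cells is at most
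$$
C\sum_{K\ge\Lambda}K^{d+2}a_K^{-4}E\lesssim\Lambda^{d-2/3}E\le m .
$$
So there are at most $e^{Cm\log\Lambda}$ possible sets $\mathcal O$.

On $R\setminus\mathcal O$, the inequality $|w|>a_K/2$ implies $|w-P_Kw|>a_K/4$. By (3.8), this happens on a set of measure $O(K^{-2}a_K^{-2}E)$. The left side of (3.7) is therefore at most $C\sum_{K\ge\Lambda}a_KK^{-2}E\lesssim a\Lambda^{-2}E$. ∎

### 3.2. The perturbed propagator

For $(b,\mathcal O)\in\mathcal T$ and $V=W(b+P_\Lambda f_<)$, let $U(t)$ be the unitary operator on $\mathcal V_\Lambda$ defined by
$$
i\partial_tU=(H+SVS)U,\qquad U(0)=\mathrm{Id}.
$$

**Lemma 3.4.** *For $t\in I$ we have $\|U(t)-e^{-itH}\|_{HS}^2\lesssim\Lambda^\delta m$ on $\mathcal V_\Lambda$.*

*Proof.* Let $V_1$ be the restriction of $V$ to the set where $|x|>\Lambda^{1/3}$ and $|b|\ge|P_\Lambda f_<|$. Put $V_2=V-V_1$. By (3.3)–(3.5),
$$
\|V_1\|_{L^1}\lesssim\Lambda^{-2/3}E\log^2\Lambda,\qquad\|\langle x\rangle^{1/2}V_2\|_{L^2}^2\lesssim\Lambda^{1/3}E+\Lambda^{2\beta-1}\lesssim\Lambda^{2\beta-1}E .
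$$
Let $U_2$ be the propagator of $H+SV_2S$. Duhamel's formula and unitarity give
$$
\|U-U_2\|_{HS}^2\le2\|U-U_2\|_{\rm tr}\le2\int_I\|SV_1S\|_{\rm tr}\,dt\lesssim\Lambda^d\|V_1\|_{L^1}\lesssim m\log^2\Lambda .
$$
Next, apply (2.5) with $\varepsilon=\delta/2$ to the Duhamel formula for $U_2\varphi_n$. Sum over $n$, using $\sum_n|SU_2(t)\varphi_n(x)|^2\lesssim\Lambda^d$. This gives
$$
\|U_2-e^{-itH}\|_{HS}^2\lesssim\Lambda^{d-1+\delta}\|\langle x\rangle^{1/2}V_2\|_{L^2}^2\lesssim\Lambda^\delta m .\qquad∎
$$

### 3.3. Proof of Proposition 3.1

We use Talagrand's inequality [Ta, Section 4.1] in the following form. If $X$ has independent coordinates in $[-A,A]$ and $\mathcal K$ is closed and convex, then, for the Euclidean distance,
$$
\mathbb P(X\in\mathcal K)\,\mathbb P\big(\operatorname{dist}(X,\mathcal K)\ge\rho\big)\le e^{-\rho^2/(16A^2)}. \tag{3.9}
$$

By (2.6), the bound (3.2) fails at scale $K$ with probability at most $Ce^{-cK^{2\delta}}$. Fix $\Lambda\ge N$, condition on the $g_n$ with $\lambda_n<\Lambda^2$, and assume (3.2) for $N\le K<\Lambda$. Then $f_<$ is fixed. Fix also $E$ and $(b,\mathcal O)\in\mathcal T(\Lambda,E)$.

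• *Linear constraints.* For $\xi\in\mathcal V_\Lambda$ put $Z_\xi(t)=S_0U(t)\xi$. On the time interval of a cell of scale $\Lambda$, the generator $H+SVS$ is constant and has norm $O(\Lambda^2)$.

The operator $\partial_j$ sends the span of the eigenfunctions with eigenvalue at most $\lambda$ into the corresponding span for $\lambda+2$, with norm at most $\sqrt\lambda$. By the embedding $H^2\subset L^\infty$, inside each cell we therefore have
$$
|\partial_t^j\partial_x^\ell\,\partial_tZ_\xi|\le(C\Lambda)^{2j+|\ell|+4}\|\xi\|_2\qquad(j\ge0,\ |\ell|\le\Lambda).
$$
Let $k=\lceil\log\Lambda\rceil$. Consider the $\xi$ for which all derivatives of $\partial_tZ_\xi$ of order less than $k$ vanish at the centre of every cell of $\mathcal O$. They form a subspace of codimension $O(mk^{d+1})$. Let $\Pi$ be the orthogonal projection onto it. If $\xi=\Pi\xi$ and $\|\xi\|_2\le\Lambda^d$, Taylor's formula gives, for large $\Lambda$,
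$$
|\partial_tZ_\xi|\le C^k\Lambda^{d+4}/k!\le1\quad\text{on }\mathcal O. \tag{3.10}
$$

• *A convex set.* For $z\in\mathbb C^{D_\Lambda}$ put $h_z=\sum c_nz_n\varphi_n$ and $\zeta_z(t)=U(t)\Pi h_z$. Let $\mathcal K$ be the closed convex set of $z$ such that
$$
\|h_z\|_2\le\Lambda^d,\qquad\|S\zeta_z\|_{L^\infty}\le\Lambda^{-\beta-\delta},\qquad\sup_t\|\zeta_z-e^{-itH}h_z\|_2\le\tfrac12\Lambda^{-1-\delta}E^{1/2}.
$$
Since $U\Pi$ is a contraction, Bessel's inequality and (3.1) give
$$
\sum_{D_\Lambda}|c_n|^2|SU(t)\Pi\varphi_n(x)|^2\lesssim\Lambda^{-2\beta-10\delta}.
$$
By Lemma 3.4 and $\|\mathrm{Id}-\Pi\|_{HS}^2\lesssim mk^{d+1}$, we also have
$$
\sum_{D_\Lambda}|c_n|^2\|(U(t)\Pi-e^{-itH})\varphi_n\|_2^2\lesssim\Lambda^{-d-2\beta-10\delta}\Lambda^\delta m=\Lambda^{-2-9\delta}E .
$$
Let $g=(g_n)_{n\in D_\Lambda}$. Define $X$ by replacing with $0$ each real coordinate of $g$ whose modulus exceeds $\Lambda^\delta$. Then $\mathbb P(X\ne g)\le Ce^{-c\Lambda^{2\delta}}$, and $\|h_X\|_2\le\Lambda^d$ for large $\Lambda$. Lemma 2.1 with $\varepsilon=\delta$ now shows that $\mathbb P(X\in\mathcal K)\ge1/2$ for large $\Lambda$, uniformly in $E$ and $(b,\mathcal O)$.

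• *Concentration.* Take $\rho=\Lambda^{2\delta}m^{1/2}$ in (3.9). The probability that $\operatorname{dist}(X,\mathcal K)\ge\rho$ for some $E$ and some $(b,\mathcal O)\in\mathcal T(\Lambda,E)$ is at most
$$
2\sum_E\exp\big(Cm\log^2\Lambda-\Lambda^{2\delta}m/16\big)\le Ce^{-\Lambda^{2\delta}},
$$
because $m\ge\Lambda E$. We define $\Sigma_N$ by discarding, for every $\Lambda\ge N$, this event, the event $X\neq g$, and the failure of (3.2).

• *Conclusion.* On $\Sigma_N$, let $w\in\mathcal Y(E)$ and take the pair $(b,\mathcal O)$ given by Lemma 3.3. Choose $z\in\mathcal K$ with $|z-g|\le\rho$. Put $\zeta=\zeta_z$ and $Z=S_0\zeta$, so that $F=S_0(VS\zeta)$.

Property (a) follows from $|V|\lesssim a^2$ and $\|V\|_{L^4}\lesssim aE^{1/4}$.

Property (b) follows from the definition of $\mathcal K$ and the bound $\|h_z-h_g\|_2\lesssim\Lambda^{-1-3\delta}E^{1/2}$.

For (c), put $p=w+f_<$ and write
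$$
F-W(p)Z=S_0\big((V-W(p))S\zeta\big)+[S_0,W(p)]S\zeta .
$$
By (3.6), (2.4) and Lemma 3.2, its norm is $O(\Lambda\eta\,\Lambda^{-\beta-\delta}\log\Lambda)=O(\Lambda^{-\delta/2}E^{1/2})$.

For (d), note that (a) and (2.2) give $|\partial_tZ|\lesssim\Lambda^{2-\beta-\delta}\langle x/\Lambda\rangle^{-2}$. By (3.7), the set $R\setminus\mathcal O$ contributes $O(a\Lambda^{-\beta-\delta}E)$. Outside $R$, and on $\mathcal O$ by (3.10), we have $|\partial_tZ|\lesssim1$. These two sets contribute $O(E/a)$. ∎

## 4. Energy estimates

A solution is called *smooth* if it is $C^1$ in time with values in every $\mathcal H^k$. We consider two situations.

- **Case A:** $d\in\{3,4\}$ and $\sigma>1$. We fix $0<\delta<(\sigma-1)/3$, with $\delta<1/10$, and let $\Sigma_N$ be the event that $\|f_\Lambda\|_{L^\infty}\le\Lambda^{-1-\delta}$ for all $\Lambda\ge N$.
- **Case B:** the setting of Section 3, with $\Sigma_N$ given by Proposition 3.1.

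Case A covers Theorem 1.2, and Theorem 1.1 for $d=4$. Case B covers Theorem 1.1 for $d=2,3$. In both cases $\mathbb P(\Sigma_N^c)\le Ce^{-cN^{2\delta}}$.

**Proposition 4.1.** *Let $N$ be large, $\omega\in\Sigma_N$, and $f^*=\sum_{N\le\Lambda\le L}f_\Lambda$. If $u$ is a smooth solution of (1.1) on $I$ and $w=u-f^*$, then*
$$
\sup_I\big(1+\mathcal E(w)\big)\le(1+CN^{-\delta/2})\inf_I\big(1+\mathcal E(w)\big). \tag{4.1}
$$

### 4.1. Proof in Case A

In view of Corollary 1.4, we allow the nonlinearity $\kappa(t)G(u)$, where $0\le\kappa\le1$ and $-2\le\kappa'\le0$. By (2.2),
$$
\|Jf^*\|_\infty+\|f^*\|_4+\|\langle x\rangle^{-1}f^*\|_2\lesssim N^{-\delta}.
$$
Set
$$
\mathcal M=1+\tfrac12\|w\|_{\mathcal H^1}^2+\tfrac\kappa4\int\big(|u|^4-|f^*|^4\big).
$$
Then $\mathcal M\gtrsim1+\|w\|_{\mathcal H^1}^2+\kappa\|u\|_4^4$, and the equation gives
$$
\mathcal M'=\kappa\operatorname{Re}\langle G(u)-G(f^*),-iHf^*\rangle+\tfrac{\kappa'}4\int\big(|u|^4-|f^*|^4\big).
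$$
We have $J(G(u)-G(f^*))=DG(u)Jw+(DG(u)-DG(f^*))Jf^*$. The first term in $\mathcal M'$ is therefore bounded in modulus by
$$
CN^{-\delta}\kappa\Big(\|u\|_4^2\|w\|_{\mathcal H^1}+\|w\|_2^2+\|\langle x\rangle w\|_2\|\langle x\rangle^{-1}f^*\|_2\Big)\lesssim N^{-\delta}\mathcal M .
$$
The second term is at most $\|f^*\|_4^4$. Hence
$$
\mathcal M'\le CN^{-\delta}\mathcal M. \tag{4.2}
$$
If $\kappa=1$, the same bound holds for $|\mathcal M'|$, and Hölder's inequality gives $\mathcal M=(1+O(N^{-\delta}))(1+\mathcal E(w))$. This proves (4.1). ∎

### 4.2. Proof in Case B

Let $E_0=\sup_I(1+\mathcal E(w))$. Pairing $i\partial_tw=Hw+G(u)$ with $w(t)-w(t')$ and integrating between $t'$ and $t$ gives
$$
\|w(t)-w(t')\|_2^2\lesssim E_0|t-t'|.
$$
So $w\in\mathcal Y(E)$ for some dyadic $E$ comparable to $E_0$. It suffices to show that $\mathcal E(w)$ varies by $O(N^{-\delta/2}E)$ on $I$.

All sums below run over $N\le\Lambda\le L$. Inside each summand, $a$, $\eta$, $W$, $B$ and $f_<$ refer to the scale $\Lambda$.

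• *Decomposition.* Let $Z_\Lambda$ and $F_\Lambda$ be given by Proposition 3.1. Put
$$
y_\Lambda=Z_\Lambda-f_\Lambda,\qquad v=u-\sum Z_\Lambda=w-\sum y_\Lambda,
$$
$$
p_\Lambda=w+f_<,\qquad q_\Lambda=v+\sum_{K<\Lambda}Z_K=p_\Lambda-\sum_{K\ge\Lambda}y_K .
$$
By (a), (b) and (2.2),
$$
\|y_\Lambda\|_{\mathcal H^1}\lesssim\Lambda^{-\delta}E^{1/2},\qquad\|y_\Lambda\|_\infty+\|y_\Lambda\|_4+\|Z_\Lambda\|_4\lesssim\Lambda^{-\delta}. \tag{4.3}
$$
Consequently, for large $N$,
$$
|q_\Lambda-w|\le1,\qquad\|q_\Lambda\|_4\lesssim E^{1/4},\qquad\Lambda\|q_\Lambda\|_2+\|\nabla q_\Lambda\|_2\lesssim\Lambda^{2\beta}E^{1/2}. \tag{4.4}
$$
Moreover $\|q_\Lambda-p_\Lambda\|_2\lesssim\Lambda^{-1}E^{1/2}$. By (3.4) and Lemma 3.2, for $\Psi\in\{W,B\}$,
$$
\Lambda\|\Psi(q_\Lambda)-\Psi(p_\Lambda)\|_2+\|\nabla\Psi(q_\Lambda)\|_2+\|\nabla\Psi(p_\Lambda)\|_2\lesssim\Lambda\eta. \tag{4.5}
$$

Telescoping gives
$$
G(u)=G(v)+\sum\big(DG(q_\Lambda)Z_\Lambda+R_\Lambda\big),\qquad R_\Lambda=DG(Z_\Lambda)q_\Lambda+G(Z_\Lambda).
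$$
Thus $i\partial_tv=Hv+\Gamma+e_0$, where
$$
\Gamma=G(v)+\sum DG_\Lambda^\sharp(q_\Lambda)Z_\Lambda,\qquad e_0=\sum\big(W(q_\Lambda)Z_\Lambda-F_\Lambda+B(q_\Lambda)\bar Z_\Lambda+R_\Lambda\big).
$$
By (2.2), (2.3), (4.4), (4.5), (a) and (c),
$$
\|R_\Lambda\|_{L^2(I;\mathcal H^1)}+\|W(q_\Lambda)Z_\Lambda-F_\Lambda\|_{L^2(I;\mathcal H^1)}\lesssim\Lambda^{-\delta/2}E^{1/2}. \tag{4.6}
$$
Using $|\Psi(z)|\lesssim a|z|$ and $a\le\Lambda^\beta$, we also get
$$
\|e_0\|_{L^4}\lesssim N^{-\delta}E^{1/4},\qquad\sup_t\|\Gamma\|_{4/3}\lesssim E^{3/4}. \tag{4.7}
$$

• *Removal of the terms in $\bar Z_\Lambda$.* These terms are non-resonant, and a normal form removes them. Extend $w$ by constants outside $I$. Let $\widetilde B$ be the convolution of $B(p_\Lambda)$ with $\Lambda^{d+2}\theta(\Lambda^2t,\Lambda x)$, where $\theta$ is smooth, has integral one and is supported in the unit ball. By Lemma 3.2, uniformly in time,
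$$
\|\widetilde B-B(p_\Lambda)\|_2\lesssim\eta,\qquad\|\partial_t^j\partial_x^\ell\widetilde B\|_2\lesssim\Lambda^{2j+|\ell|}\eta\quad\text{if }(j,\ell)\ne0 .
$$
We also have $\|\widetilde B\|_2\lesssim E^{1/2}$ and $\|\partial_x^\ell\widetilde B\|_4\lesssim\Lambda^{|\ell|}aE^{1/4}$.

Put $Y=H^{-1}\bar Z_\Lambda$ and $r_\Lambda=-\frac12\widetilde BY$. Since $i\partial_tY=-\bar Z_\Lambda-H^{-1}\bar F_\Lambda$, we find
$$
B(q_\Lambda)\bar Z_\Lambda-(i\partial_t-H)r_\Lambda=(B(q_\Lambda)-\widetilde B)\bar Z_\Lambda+\tfrac12Y(i\partial_t+\Delta)\widetilde B+\nabla\widetilde B\cdot\nabla Y-\tfrac12\widetilde BH^{-1}\bar F_\Lambda .
$$
By (2.3) and (4.5), the first three terms on the right are $O(\Lambda\eta\,\Lambda^{-\beta-\delta})$ in $\mathcal H^1$. The last is $O(\Lambda E^{1/2}\,a^2\Lambda^{-2-\beta-\delta})$. Both bounds are $O(\Lambda^{-\delta}E^{1/2})$.

Set $r=\sum r_\Lambda$ and $e=e_0-(i\partial_t-H)r$. Together with (4.6), we obtain
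$$
\|e\|_{L^2(I;\mathcal H^1)}+\sup_t\|r\|_{\mathcal H^1}\lesssim N^{-\delta/2}E^{1/2},\qquad\|Hr\|_{L^4}\lesssim N^{-\delta}E^{1/4}. \tag{4.8}
$$

• *The modified energy.* Define
$$
\mathcal M=\tfrac12\|v-r\|_{\mathcal H^1}^2+\tfrac14\|v\|_4^4+\sum\operatorname{Re}\langle G_\Lambda^\sharp(q_\Lambda),Z_\Lambda\rangle .
$$
By (4.3), (4.4) and (4.8), $\mathcal M=\mathcal E(w)+O(N^{-\delta/2}E)$.

The map $DG_\Lambda^\sharp(z)$ is symmetric for the real inner product of $\mathbb C$. So $\Gamma$ is the gradient in $v$ of the last two terms of $\mathcal M$. Using $i\partial_t(v-r)=H(v-r)+\Gamma+e$, we get, for almost every $t$,
$$
\begin{aligned}
\mathcal M'={}&\operatorname{Re}\langle H(v-r),-ie\rangle+\operatorname{Re}\langle\Gamma,-i(Hr+e_0)\rangle\\
&+\sum\operatorname{Re}\langle G_\Lambda^\sharp(q_\Lambda),\partial_tZ_\Lambda\rangle+\sum\operatorname{Re}\Big\langle DG_\Lambda^\sharp(q_\Lambda)Z_\Lambda,\sum_{K<\Lambda}\partial_tZ_K\Big\rangle .
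\end{aligned}
$$
By (4.7) and (4.8), the first line is $O(N^{-\delta/2}E)$ in $L^1(I)$.

The functions $G^\sharp_\Lambda(q_\Lambda)$ and $DG^\sharp_\Lambda(q_\Lambda)$ vanish unless $|q_\Lambda|>a$. In that case $|w|>a/2$ and $|q_\Lambda|\le2|w|$. The first sum is therefore $O(N^{-\delta}E)$ in $L^1(I)$, by (d). Each term of the second sum is at most
$$
C\Lambda^{-\beta-\delta}\Lambda^{2-\beta}\int_{|w|>a/2}|w|^2\lesssim\Lambda^{2-2\beta}a^{-2}E\le\Lambda^{-2/3}E .
$$
Thus $\int_I|\mathcal M'|\lesssim N^{-\delta/2}E$, and (4.1) follows. ∎

## 5. Global well-posedness for the cubic equation

Finite sums of Hermite functions give global smooth solutions of (1.1). For $d\le3$ this is the subcritical theory [Car]. For $d=4$ we use Jao's theorem [Ja] and persistence of regularity. Jao's theorem states that every $u_0\in\mathcal H^1(\mathbb R^4)$ gives a global solution with
$$
\|u\|_{L^6(I'\times\mathbb R^4)}\le C(|I'|,\|u_0\|_{\mathcal H^1}) \tag{5.1}
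$$
on every compact interval $I'$.

By the Borel–Cantelli lemma, almost surely $\omega\in\Sigma_N$ for all $N\ge N_0(\omega)$, and $\mathbb P(N_0>K)\le Ce^{-cK^{2\delta}}$. Let $\Omega_0$ be the event that $M=N_0+\|\gamma^\omega\|_{\mathcal H^{-d/2}}$ is finite. The second term has Gaussian tails by the Khinchin inequality, so $M$ has the tails claimed in Theorem 1.1.

Fix $\omega\in\Omega_0$, $t_0$ and $w_0$. Let $\Pi_L$ be the projection onto the blocks $\Lambda\le L$. Let $u_L$ be the smooth solution with $u_L(t_0)=\Pi_L(f(t_0)+w_0)$, and put $w_L=u_L-\Pi_Lf$.

By periodicity, (4.1) applies on every interval $[2\pi j,2\pi(j+1)]$. We iterate it between $t_0$ and $t$, with $N$ comparable to $N_0+|t-t_0|^{2/\delta}$, so that the product of the factors stays bounded. The blocks below $N$ have $\mathcal H^1$ norm at most $N^{1+d/2}M$. Uniformly in $L$, this gives
$$
\mathcal E(w_L(t))\le C\big(M+\|w_0\|_{\mathcal H^1}+|t-t_0|\big)^C. \tag{5.2}
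$$
Note also that $\Pi_Lf\to f$ in $L^4\cap L^\infty$, uniformly in time.

It remains to pass to the limit and to prove uniqueness and continuity. Assertion 2 of Theorem 1.1 then follows from assertion 1, and assertion 3 follows from (5.2). In the rest of this section constants may depend on $\omega$, $w_0$ and the time interval.

### 5.1. The case of dimensions $d=2,3$

• *Convergence and uniqueness.* Let $q=8/d>2$. On an interval $I'$,
$$
\|G(u)-G(\tilde u)\|_{L^{q'}L^{4/3}}\lesssim|I'|^{1-2/q}\big(\|u\|_{L^\infty L^4}+\|\tilde u\|_{L^\infty L^4}\big)^2\|u-\tilde u\|_{L^qL^4}.
$$
By the Strichartz estimates and (5.2), $(w_L)$ is a Cauchy sequence in $C_tL^2\cap L^qL^4$ on bounded intervals. Its limit $w$ satisfies (5.2), and $u=f+w$ solves (1.1). The same estimate gives uniqueness in $f+L^\infty_{\rm loc}\mathcal H^1$.

• *Continuity in $\mathcal H^1$.* In both cases $\|f_\Lambda\|_{L^\infty}\lesssim\Lambda^{-\beta-\delta}$, where $\beta=(d+2)/6$. With $p=w+\sum_{K<\Lambda}f_K$, we have
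$$
G(u)=G(w)+\sum_\Lambda\big(DG(p)f_\Lambda+DG(f_\Lambda)p+G(f_\Lambda)\big).
$$
The function $JG(w)$ lies in $L^\infty_{\rm loc}L^{6/5}$, so the Duhamel integral of $G(w)$ is continuous in $\mathcal H^1$. The last two terms of the summand are $O(\Lambda^{-\delta})$ in $\mathcal H^1$, exactly as $R_\Lambda$ was in (4.6).

The first term is a sum of products $Dh$, with $D\in\{2|p|^2,p^2\}$ and $h\in\{f_\Lambda,\bar f_\Lambda\}$. Write $Dh=S_0(Dh)-[S_0,D]h$. We have
$$
\|\nabla D\|_{L^2+L^{4/3}}\lesssim\|p\|_4\|\nabla w\|_2+\|p\|_2\Lambda^{1-\beta}\lesssim\Lambda^\beta,\qquad\|\langle x\rangle^{1/2}D\|_2\lesssim\Lambda^{\beta-1/2}.
$$
The second bound uses (3.3) and $\int\langle x\rangle|w|^4\le\|\langle x\rangle w\|_2\|w\|_6^3$.

Apply (2.4) and the Strichartz estimates to the commutator, and (2.5) to $S_0(Dh)$. The Duhamel integral of $Dh$ is then $O(\Lambda^{-\delta/2})$ in $C_t\mathcal H^1$. Summing over $\Lambda$ gives $w\in C(\mathbb R;\mathcal H^1)$. ∎

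### 5.2. The case of dimension $d=4$

Here we argue by perturbation of the deterministic equation, as in [BOP, OOP]. Put $\|h\|_Y=\sum_J\|Jh\|_{L^6L^{12/5}}$. This Strichartz norm controls the norm of $L^6_{t,x}$, and
$$
\|JG(h)\|_{L^2L^{4/3}}\lesssim\|h\|_{L^6_{t,x}}^2\|h\|_Y .
$$

The function $w_L$ solves (1.1) with the forcing term $e_L=G(u_L)-G(w_L)$. Since $\Pi_Lf$ is bounded in $L^4\cap L^\infty$ and $J\Pi_Lf$ is bounded in $L^\infty$, (5.2) shows that $Je_L$ is bounded in $L^\infty_t(L^2+L^{4/3})$.

On a short interval $I'$, let $\tilde w$ be the solution of (1.1) that agrees with $w_L$ at the left endpoint. By (5.1) and the Strichartz estimates, $\|\tilde w\|_Y$ is bounded independently of $L$ and $I'$. Split $I'$ into a bounded number of intervals $[t_j,t_{j+1}]$ on which $\|\tilde w\|_Y\le\varepsilon$. On each of them, $h=w_L-\tilde w$ satisfies
$$
\|h\|_Y+\sup_t\|h\|_{\mathcal H^1}\lesssim\|h(t_j)\|_{\mathcal H^1}+(\varepsilon+\|h\|_Y)^2\|h\|_Y+|I'|^{1/2}.
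$$
If $|I'|$ is small, independently of $L$, a continuity argument bounds $h$. Hence $\|w_L\|_Y$ is bounded on every compact interval.

Now subdivide so that $u_L$ and $u_{L'}$ are small in $L^6_{t,x}$, and use the Strichartz estimate in $L^3_{t,x}$. The terms containing $\Pi_Lf-\Pi_{L'}f$ tend to zero in $L^2L^{4/3}$. This shows that $(w_L)$ is Cauchy in $C_tL^2\cap L^3_{t,x}$. The limit $w$ has locally finite $Y$ norm. So $JG(f+w)\in L^2L^{4/3}+L^1L^2$ locally in time, and $w\in C(\mathbb R;\mathcal H^1)$.

Finally, let $u$ and $\tilde u$ be two solutions in $f+C_t\mathcal H^1\subset C_tL^4$. On a compact interval, $|u|^2+|\tilde u|^2$ is the sum of a bounded function and a function that is small in $L^\infty L^2$. The endpoint Strichartz estimate in $L^2L^4$, applied on short intervals, gives uniqueness. This completes the proof of Theorems 1.1 and 1.2. ∎

### 5.3. Proof of Corollary 1.4

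For $|t|<\pi/4$ put $\tau=\frac12\tan2t$ and
$$
u(t,x)=(\cos2t)^{-d/2}\,U\Big(\tau,\frac x{\cos2t}\Big)e^{-i|x|^2\tan(2t)/2}.
$$
This lens transform preserves $\mathcal H^1$ and satisfies $e^{-i\tau\Delta}U(\tau)=e^{itH}u(t)$. It turns (1.4) into
$$
i\partial_tu-Hu=(\cos2t)^{d-2}G(u);
$$
see [BPT, Section 2.1]. It therefore suffices to solve this equation uniquely with $u-f\in C([-\pi/4,\pi/4];\mathcal H^1)$.

For $d=2$, this follows from Theorem 1.1. For $d=3$, apply (4.2) with $\kappa=\cos2t$ on $[0,\pi/4]$, and use time reversal on $[-\pi/4,0]$. The smooth approximations then exist on the whole interval, with $w_L$ bounded in $\mathcal H^1$. The bounded coefficient $\kappa$ does not affect the arguments of Section 5.1. ∎

## 6. Optimality of the threshold

We prove Theorem 1.3. Here $0<\sigma=\alpha-d/2\le(d+2)/6$. Put $\rho_\Lambda=\Lambda^{d/2-1-\sigma}$, so that
$$
\Lambda^{-\sigma}\le\rho_\Lambda\le\Lambda^{d-4\sigma}.
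$$
Let $\Omega_1$ be the event that $\|f_\Lambda\|_{L^\infty}=O(\Lambda^{-\sigma'})$ for every $\sigma'<\sigma$, and that $c\le\Lambda^{\sigma-d/2}\|f_\Lambda\|_2\le C$ for all large $\Lambda$. For suitable $c,C>0$ it has probability one, by (2.6) and the law of large numbers. It is unaffected by changing finitely many $g_n$.

**Lemma 6.1.** *On $\Omega_1$, every $w\in L^\infty(0,T;\mathcal H^1)$ satisfies*
$$
\int_0^T|\langle G(f+w)-G(f),f_\Lambda\rangle|\,dt=o(\rho_\Lambda).
$$

*Proof.* Let $f^1$ be the sum of the $f_K$ with $K\le\Lambda^{1/18}$. Then $\|f^1\|_{\mathcal H^1}\lesssim\Lambda^{1/6}$. Since $\|JG(h)\|_1\lesssim\|h\|_{\mathcal H^1}^3$ and $\|JH^{-1}f_\Lambda\|_\infty\lesssim\Lambda^{-1-\sigma'}$, we get
$$
|\langle G(f^1+w)-G(f^1),f_\Lambda\rangle|\lesssim\Lambda^{-1/2-\sigma'}.
$$
Replacing $f^1$ by $f$ changes $G(f^1+w)-G(f^1)$ pointwise by $O(\Lambda^{-\sigma'/18}(|w|^2+|w|))$. Moreover, by (2.2),
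$$
\int(|w|^2+|w|)|f_\Lambda|\lesssim\|f_\Lambda\|_\infty+\|\langle x\rangle^{-1}f_\Lambda\|_2\lesssim\Lambda^{d/2-1-\sigma'}\log\Lambda .
$$
Taking $\sigma'$ close to $\sigma$ proves the lemma. ∎

*Proof of Theorem 1.3.* Fix a rational $T>0$ and put
$$
X_\Lambda=\operatorname{Re}\int_0^T\langle G(f),f_\Lambda\rangle\,dt .
$$

• *A lower bound.* Let $X_\Lambda'$ be obtained from $X_\Lambda$ by changing the signs of the $g_n$, $n\in D_\Lambda$. By symmetry, the two variables have the same law. We have
$$
G(h+z)-G(h-z)=2DG(h)z+2G(z),\qquad\operatorname{Re}(\bar z\,DG(h)z)\ge0 .
$$
Therefore $X_\Lambda+X_\Lambda'\ge2\int_0^T\|f_\Lambda\|_4^4\,dt$.

Since $\|xf_\Lambda\|_2\le2\Lambda\|f_\Lambda\|_2$, three quarters of the mass of $f_\Lambda$ lie in $|x|\le4\Lambda$. By the Cauchy–Schwarz inequality, on $\Omega_1$ and for large $\Lambda$,
$$
\|f_\Lambda\|_4^4\gtrsim\Lambda^{-d}\|f_\Lambda\|_2^4\gtrsim\Lambda^{d-4\sigma}\ge\rho_\Lambda .
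$$
It follows that $\mathbb P(X_\Lambda\ge c'T\rho_\Lambda)\ge\frac12-o(1)$ for some $c'>0$. Hence the event
$$
\Omega_1\cap\{\limsup X_\Lambda/\rho_\Lambda>0\}
$$
has probability at least $1/2$. By Lemma 6.1, it is unaffected by changing finitely many $g_n$. By Kolmogorov's zero–one law, it has probability one. We intersect these events over all rational $T>0$.

• *Conclusion.* Suppose that $u=f+w$ solves (1.1) with $w\in L^\infty(0,T;\mathcal H^1)$. We may take $T$ rational. The equation shows that $w$ is weakly continuous on $[0,T]$ with values in $\mathcal H^1$, and that
$$
i\big[\langle w,f_\Lambda\rangle\big]_0^T=\int_0^T\langle G(f+w),f_\Lambda\rangle\,dt .
$$
Since $w(0)$ and $w(T)$ belong to $\mathcal H^1$, the left side is $o(\Lambda^{-1}\|f_\Lambda\|_2)=o(\rho_\Lambda)$. Lemma 6.1 then gives $X_\Lambda=o(\rho_\Lambda)$, which contradicts the lower bound. ∎
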